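\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{res}[thm]{Result}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\f}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{Permutation Binomials over Extensions of Degree Greater than Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study permutation binomials (PBs) of $\f_{q^e}$, $e\ge3$, of the form $X^n(X^{d(q-1)}+a)$. Up to equivalence, $d$ divides $(q^e-1)/(q-1)$, and a classification for arbitrary $n$ has been available only for $d\le2$. We prove two theorems. (1) For each $d$, outside finitely many characteristics, such a PB exists only if $d$ divides $6$ or $2(q+1)$. No restriction is placed on $n$, $a$, $e$ or the degree of $\f_q$ over its prime field. In these characteristics only $d=1$ and $d=3$ can occur when $e$ is odd, and the PBs are completely determined when $\gcd(e,6)=1$. (2) In every characteristic, if $n\ne d$ are fixed and $q$ is large, there is no such PB. This answers a question of Hou and Pallozzi Lavorante.
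\end{abstract}

\maketitle

\section{Introduction}

Let $q=p^m$, where $p$ is a prime. A binomial that induces a bijection of a finite field is called a permutation binomial (PB) of that field. Hou and Pallozzi Lavorante \cite{HP} organized much of what is known about PBs around the family
\begin{equation}\label{f}
f(X)=X^n(X^{d(q-1)}+a)\in\f_{q^e}[X],\qquad n,d\ge1,\quad a\in\f_{q^e}^*.
\end{equation}
Write $L_h=(q^h-1)/(q-1)$ and $L=L_e$. Composing $f$ with a suitable permutation monomial replaces $d$ by $\gcd(d,L)$ \cite[\S2]{HP}. Hence the classification problem reduces to the case $d\mid L$. The following results are the background for this paper.

\begin{res}[\cite{Zie}]\label{R-Z}
Let $e=2$ and $a^{q+1}=1$. Then $f$ is a PB if and only if $\gcd(n,q-1)=\gcd(n-d,q+1)=1$ and $(-a)^{(q+1)/\gcd(q+1,d)}\ne1$. In particular, when $e=2$, every even divisor $d$ of $q+1$ occurs.
\end{res}

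\begin{res}[\cite{Fan,NPYY}]\label{R-F}
Let $e\ge2$ and $d=1$. Then $f$ is a PB if and only if $\gcd(n,q-1)=1$, $(-a)^L\ne1$, and $nL_h\equiv1\pmod L$ for some $1\le h<e$ with $\gcd(h,e)=1$. In this case $f$ induces the same map as $(X^{q^h}+aX)\circ X^n$.
\end{res}

\noindent
(This had been conjectured by Masuda, Rubio and Santiago \cite{MRS}.)

\begin{res}[\cite{TF}]\label{R-TF}
Let $d=2$ and let $q$ be odd. If $e\ge4$ is even, then $f$ is not a PB. For $e=2$ the PBs are known explicitly.
\end{res}

\begin{res}[Turnwald \cite{Tur}; see also \cite{MZ}]\label{R-T}
If $X^{n'}+aX^n$ permutes $\f_Q$, where $n'>n>0$ and $a\in\f_Q^*$, then either $Q\le(n'-2)^4+4n'-4$ or $n'/n$ is a power of the characteristic.
\end{res}

\begin{res}\label{R-C}
Let $e=3$. PBs of the form \eqref{f} exist with $d=3$ whenever $q\equiv1\pmod3$, and with $d=p^2+p+1$ whenever $m>1$ and $\gcd(m,6)=1$.
\end{res}

\noindent
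(These come from quadratic binomials that are well known in other contexts. References and a short proof are given in Example~\ref{cubic}.)

\medskip

The theorems in \cite{HP} concern $e=2$ and require $q$ to be large relative to $n$. Results~\ref{R-F} and \ref{R-TF} allow all $e$ and $n$, but each treats a single value of $d$. The two questions below remain; the second is the one that closes \cite{HP}.

\begin{ques}\label{Q1}
When $e\ge3$ and $n$ is unrestricted, which divisors $d$ of $L$ occur in PBs of the form \eqref{f}?
\end{ques}

\begin{ques}\label{Q2}
Fix $n$ and $d$ with $d-n=\pm1$. For $e>2$, are there infinite classes of PBs of the form \eqref{f}?
\end{ques}

Our main theorem addresses Question~\ref{Q1} for every $d$.

\begin{thm}\label{T1}
For each $d\ge1$ there is a number $p_0(d)\ge3$ with the following property. If $p\ge p_0(d)$, $e\ge3$, $d\mid L$, and $f$ is a PB of $\f_{q^e}$, then either $d\mid2(q+1)$, or $d\in\{3,6\}$ and $q\equiv1\pmod3$.
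\end{thm}

The number $p_0(d)$ does not depend on $m$, $e$, $n$ or $a$. If $e$ is odd, then $L$ is prime to $2(q+1)$. If $q\equiv1\pmod 3$, then $L\equiv e\pmod3$. Together with Results~\ref{R-F} and \ref{R-C}, the theorem therefore gives the following.

\begin{cor}\label{C1}
Let $e\ge3$ be odd, $d\mid L$ and $p\ge p_0(d)$.
\begin{itemize}
\item[(i)] If $f$ is a PB, then either $d=1$, or $d=3$ and $3\mid e$.
\item[(ii)] If $3\nmid e$, then $f$ is a PB if and only if $d=1$ and the conditions in Result~\ref{R-F} hold. Thus every PB of the form \eqref{f} is a linearized binomial composed with a monomial.
\item[(iii)] If $e=3$, a PB of the form \eqref{f} exists if and only if $d\in\{1,3\}$.
\end{itemize}
\end{cor}

\begin{rmk}\rm
The restriction on the characteristic cannot be removed. By Result~\ref{R-C}, for every prime $p$ the conclusion of Theorem~\ref{T1} fails for $d=p^2+p+1$ and infinitely many powers $q$ of $p$.
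\end{rmk}

Our second theorem holds in all characteristics and does not assume that $d\mid L$. It answers Question~\ref{Q2} in the negative.

\begin{thm}\label{T2}
Let $n\ne d$ be positive integers. If $q$ is sufficiently large relative to $n$ and $d$, then $f$ is not a PB of $\f_{q^e}$ for any $e\ge3$ and any $a\in\f_{q^e}^*$.
\end{thm}

The case $n=d$ has to be excluded, since then $f=(X^q+aX)\circ X^d$.

We prove Theorem~\ref{T1} in Section~3 and Theorem~\ref{T2} in Section~4. The strategy for Theorem~\ref{T1} is as follows. If $f$ is a PB, certain sums of Jacobi sums vanish, so none of them has a unique term of least $p$-adic valuation. In Section~2 we choose a family of these sums for which the terms of least valuation correspond to the fractions in a short interval that avoid a congruence obstruction. If all the fractions are obstructed, a slope attached to the obstruction must be small, and this forces a congruence on $q$ modulo $d$. The argument fails in one symmetric position of the interval, where the terms occur in pairs. There a comparison of leading coefficients shows that a certain power of $a$ is a primitive fourth root of unity, and we exclude this separately.

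Several ingredients have precedents. Power sums with a single surviving term underlie the work of Masuda and Zieve \cite{MZ} on prime fields. For $d=1$, Farey fractions appear in \cite{Fan}, and valuations of the terms of lifted power sums appear in \cite{NPYY}. Power sums similar to the one in Section~\ref{s-odd} are used for $e=d=2$ in \cite{TF}. The proof of Theorem~\ref{T2} follows the plan of \cite{HP}, irreducibility followed by point counting, but on a variety of higher dimension.

\section{Carries and Vanishing Sums}

Assume $d\mid L$, and put
\[
N=q^e-1,\qquad k=d(q-1),\qquad \ell=N/k=L/d,\qquad r=em.
\]
For $y\in\Z/N\Z$, let $y_0,\dots,y_{r-1}$ be the base $p$ digits of its least nonnegative residue. Let $[y]_h$ be the fractional part of $p^{-h}y/N$, where $p^{-h}$ is computed modulo $N$. Subscripts are read modulo $r$. We have
\begin{equation}\label{digit}
p[y]_{h+1}=y_h+[y]_h.
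\end{equation}
Let $t\not\equiv0\pmod N$. For $i\in\Z/N\Z$ put $j=t-i$ and $\epsilon_h=[i]_h+[j]_h-[t]_h$. Then $\epsilon_h=1$ if $[i]_h>[t]_h$, and $\epsilon_h=0$ otherwise. By \eqref{digit},
\begin{equation}\label{carry}
i_h+j_h+\epsilon_h=t_h+p\epsilon_{h+1}.
\end{equation}
Thus $\kappa(i)=\sum_{h=1}^r\epsilon_h$ is the number of carries in the cyclic addition of $i$ and $j$. When $k\mid t$, let
\[
I(t)=\{i\in\Z/N\Z:\ i\equiv-nt/k\pmod\ell\}.
\]

\begin{lem}\label{L1}
Assume that $f$ is a PB, $k\mid t$ and $t\not\equiv0\pmod N$. Then
\[
\sum_i\frac{a^{-i}}{\prod_h i_h!\,j_h!}=0\quad\text{in }\f_{q^e},
\]
where $i$ runs over the elements of $I(t)$ at which $\kappa$ is least. In particular, there are at least two such elements.
\end{lem}

\begin{proof}
Let $\chi$ be the Teichm\"uller character of $\f_{q^e}$, with all its powers extended by $0$ at $0$. Put $J(i,j)=\sum_z\chi^{-i}(z)\chi^{-j}(1-z)$. Stickelberger's congruence for Gauss sums \cite[Chapter~11]{BEW} gives
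\[
J(i,j)\equiv-(-p)^{\kappa(i)}\prod_h\frac{t_h!}{i_h!\,j_h!}\pmod{p^{\kappa(i)+1}}.
\]
This also holds when $i=0$ or $j=0$, since then $J(i,j)=-1$. Fourier inversion, followed by the substitution $z\mapsto z/(z-1)$ in the coefficients, gives
\[
N\chi^t(1+y)=\sum_{i\in\Z/N\Z}J(i,t-i)\chi^i(y)\qquad(y\ne0).
\]
Set $y=x^k/a$, multiply by $\chi^t(x^n)$ and sum over $x\ne0$. Since $\sum_x\chi^t(f(x))=0$, we obtain $\sum_{i\in I(t)}\chi(a)^{-i}J(i,t-i)=0$. Now take the terms of least valuation.
\end{proof}

We apply the lemma to a special family of exponents. Let $p$ be odd. Fix $g$ with $2\le g\le e-1$, put $G=gm$, and let $\Delta$ be a positive multiple of $d$. We take
\[
t=s(1-q^g),\qquad s=\Delta\sigma,\quad\sigma\in\Z,\quad 0<s<p.
\]
The digits of $t$ are $t_0=s-1$, $t_h=0$ for $0<h<G$, $t_G=p-s$, and $t_h=p-1$ for $G<h<r$. Put
\[
s'=s\Bigl(1-\frac{q^g-1}N\Bigr),\qquad s''=s\Bigl(1-\frac{q^{e-g}-1}N\Bigr).
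\]
Both lie in $(s-1,s)$. We have $[t]_h=s'p^{-h}$ for $1\le h\le G$, and $[t]_{G+h}=1-s''p^{-h}$ for $1\le h\le r-G$. Therefore $\kappa(i)=G-P+Z$, where
\begin{align*}
P&=|\{1\le h\le G:\ [i]_h\le s'p^{-h}\}|,\\
Z&=|\{1\le h\le r-G:\ [i]_{G+h}>1-s''p^{-h}\}|.
\end{align*}
By \eqref{digit}, each of these two sets is an initial segment of the positive integers.

Choose an integer $M$ with $pqM\equiv n\Delta(1-q^g)/k\pmod\ell$. The elements of $I(t)$ are
\[
i=pq(x\ell-\sigma M),\qquad x\in\Z/k\Z.
\]
Let $\omega\equiv L_{e+1-g}\pmod d$ with $|\omega|\le d/2$, and put
\[
\Lambda=\frac{pq}k,\qquad\Lambda'=p\Bigl(\frac\omega d+\frac1k\Bigr),\qquad\alpha=\frac{\Lambda M}{\ell\Delta}.
\]
Since $[i]_{m+1}\equiv(x\ell-\sigma M)/N\pmod1$, the elements $i\in I(t)$ with $P\ge m+1$ correspond bijectively to the integers $x$ such that
\begin{equation}\label{cand}
0\le U\le s',\qquad\text{where }U=\Lambda x-\alpha s.
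\end{equation}
We call these $x$ the {\em candidates} for $s$. For a candidate, $i_0=\lfloor U\rfloor$. Next let $W=p[i]_{G+1}$, so that $i_G=\lfloor W\rfloor$. Since $q^{e+1-g}/k=L_{e+1-g}/d+1/k$, we have
\[
W\equiv\Lambda'x-\rho s\pmod p
\]
for a real number $\rho$ that is independent of $s$ and $x$ and is determined modulo $p/\Delta$. Thus $Z\ge1$ if and only if
\begin{equation}\label{block}
\rho s-\Lambda'x\in(0,s'')\pmod p.
\end{equation}
We say that $x$ is {\em blocked} if \eqref{block} holds, and {\em free} otherwise. A candidate is {\em deep} if $P\ge m+2$, and {\em leading} if $P-Z\ge m+1$. A free candidate is leading, and a blocked candidate that is not deep is not leading.

\begin{lem}\label{L2}
Assume that $f$ is a PB and $\Delta<\Lambda$.
\begin{itemize}
\item[(a)] For no $s$ is there exactly one leading candidate.
\item[(b)] The integer $0$ is never a leading candidate. An integer $x$ with $p\nmid x$ is a deep candidate for at most one $s$.
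\item[(c)] For a free candidate $x$, put
\[
u_x=\lfloor U\rfloor,\quad v_x=s-1-u_x,\quad A_x=\lfloor W\rfloor,\quad A'_x=p-1-s-A_x.
\]
Let $b=(-a)^{-pq\ell}$. There is $\beta\in\f_p$, independent of $s$ and $x$, with the following property. If no nonzero candidate for $s$ is deep, and all $A'_x\ge0$, then $\sum T_x=0$, where the sum is over the free candidates and
\[
T_x=\frac{(-1)^{u_x+A_x}\,b^x}{u_x!\,v_x!\,A_x!\,A'_x!\,(\beta s+x/d)}.
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) A unique leading candidate would be the unique minimum point of $\kappa$, contrary to Lemma~\ref{L1}.

(b) Whether $0$ is a candidate does not depend on $s$. Suppose that it is one. For $s=\Delta$ it is the only candidate, since $\Delta<\Lambda$. By (a), the corresponding $i$ has $P-Z\le m$. For $s=\Delta\sigma$, the element $i$ is replaced by $\sigma i$. The inequalities counted by $P$ and $Z$ persist, so $P$ and $Z$ do not decrease. If $P<G$, then $i_P\ne0$, and the digit of $\sigma i$ in position $P$ is congruent to $\sigma i_P\not\equiv0\pmod p$. Hence $P$ does not increase, and $P-Z\le m$ for all $s$.

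For any candidate, $N[i]_{m+1}=x\ell-\sigma M$. As $\ell\equiv1/d\pmod p$, it follows that
\begin{equation}\label{im1}
i_{m+1}\equiv x/d-\sigma M\pmod p.
\end{equation}
A deep candidate has $i_{m+1}=0$. If $p\nmid x$, this holds for at most one $\sigma$.

(c) We may assume that a free candidate exists. Then the free candidates are exactly the minimum points of $\kappa$, and each has $\epsilon_h=1$ precisely for $m+2\le h\le G$. Suppose first that $G>m+1$. By \eqref{carry},
\[
i_h+j_h=\begin{cases}
s-1&\text{if }h=0,\\
0&\text{if }1\le h\le m,\\
p&\text{if }h=m+1,\\
p-1-s&\text{if }h=G,\\
p-1&\text{otherwise}.
\end{cases}
\]
In $\f_p$ we have $y!\,(p-1-y)!=(-1)^{y+1}$ and $y!\,(p-y)!=(-1)^yy$. Also $(-1)^i=(-1)^{\sum i_h}$. So, up to a sign independent of $x$, the term in Lemma~\ref{L1} is
\[
\frac{(-a)^{-i}(-1)^{u_x+A_x}}{u_x!\,v_x!\,A_x!\,A'_x!\,B},\qquad B=i_{m+1}.
\]
If $G=m+1$, then $i_G+j_G=p-s$, and the same formula holds with $B=i_{m+1}+s$. Finally, use \eqref{im1} and note that $(-a)^{-i}/b^x$ does not depend on $x$.
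\end{proof}

We end this section with the examples behind Result~\ref{R-C}.

\begin{exmp}\label{cubic}\rm
Let $e=3$, let $R>1$ be a power of $p$, and let $\mu_L$ be the group of elements of norm $1$ in $\f_{q^3}^*$. Suppose that $n\equiv R+q\pmod L$, $\gcd(n,q-1)=1$, and $-a\in\mu_L\setminus\mu_L^{R-1}$. We claim that
\[
f(X)=X^n(X^{(R-1)(q-1)}+a)
\]
is a PB of $\f_{q^3}$. Up to a power of the norm, $f$ is the quadratic binomial $X^{1+Rq}+aX^{R+q}$. Such binomials occur in \cite{BCL,BTT} for $p=2$ and, as planar functions, in \cite{ZKW} for odd $p$; see also \cite{GK,LFW}. We make no claim of novelty for them.

The choice of $a$ ensures that $f$ has no nonzero root. Suppose $f(wx)=f(x)$ with $wx\ne0$, and put $B=w^n$ and $A=w^{n+(R-1)(q-1)}$. If $B=1$, then $A=1$. This forces $w=1$, since $n$ is prime to $q-1$ and to $\gcd(R-1,L)$. So assume $B\ne1$. Then
\[
\frac{A-1}{B-1}=-ax^{-(R-1)(q-1)}\in\mu_L\setminus\mu_L^{R-1}.
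\]
In particular $A\ne B$, so $w\notin\f_q$. In this example let a subscript $h$ denote the $q^h$th power. Then $A_h=cw_hw_{h+1}^R$ and $B_h=cw_h^Rw_{h+1}$ for some $c\in\f_q^*$. The polynomial $\prod_h(X-A_h)-\prod_h(X-B_h)$ has degree at most $2$ and vanishes at $0$ and $1$. Comparing its values at $A$ and $B$, which are nonzero, we get
\[
\frac{A(A-1)}{B(B-1)}=\frac{(A-B_1)(A-B_2)}{(B-A_1)(B-A_2)}=\frac AB\Bigl(\frac{w_1-w_2}{w_2-w_0}\Bigr)^{R-1}.
\]
Since $w_2-w_0=(w_1-w_2)^q$, this puts $(A-1)/(B-1)$ in $\mu_L^{R-1}$, a contradiction.

A suitable $a$ exists when $\gcd(R-1,L)>1$. A suitable $n$ exists unless $q\equiv1$ and $R\equiv2\pmod3$. If $R=q\equiv1\pmod3$, then $\gcd(R-1,L)=3$. If $R=p^3$ and $\gcd(m,6)=1$, then $\gcd(R-1,L)=p^2+p+1$. This proves Result~\ref{R-C}.
\end{exmp}

\section{Proof of Theorem~\ref{T1}}

\noindent{\bf Theorem~\ref{T1}.} {\it Let $p$ be sufficiently large relative to $d$. If $e\ge3$, $d\mid L$, and $f$ is a PB of $\f_{q^e}$, then either $d\mid2(q+1)$, or $d\in\{3,6\}$ and $q\equiv1\pmod3$.}

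\medskip

We will show that, for $p$ large,
\begin{equation}\label{goal}
2L_h\equiv0\text{ or }\pm2\pmod d\qquad(2\le h\le e-1).
\end{equation}
This implies the theorem. Indeed, the case $h=2$ gives $d\mid2(q+1)$ or $d\mid2(q+2)$. In the latter case $4\nmid d$ and $2L_3\equiv6\pmod d$. Since \eqref{goal} is trivially true for $h=e$, it applies to $h=3$ and gives $d\mid6$. If moreover $3\mid d$, then $q\equiv1\pmod3$.

Suppose that, for some fixed $d$, there is a sequence of counterexamples to \eqref{goal} with $p\to\infty$. Choose a nonprincipal ultrafilter on the index set. From now on, limits and the symbols $O$, $o$ refer to this ultrafilter, and assertions are meant for almost all terms of the sequence. The ultraproduct of the fields $\f_{q^e}$ has characteristic $0$ and cardinality at most that of the continuum, so we may embed it in $\C$. Sequences of field elements, and sequences of integers taken modulo $p$, thereby become complex numbers. A sequence of integers becomes an element of $\Z$ exactly when it is congruent to $O(1)$ modulo $p$.

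Use the notation of Section~2 with $g=e+1-h$, where $h$ violates \eqref{goal}. We may assume that $\omega$ is constant. Then
\begin{equation}\label{omega}
2\omega\not\equiv0,\pm2\pmod d;\qquad\text{hence }|\omega|\ge2\text{ and }d\ge5.
\end{equation}
Note that $\Lambda=p/d+O(1)$ and $\Lambda'=\omega p/d+O(1)$.

First take $\Delta=d$, and put $\gamma=M/\ell$. Condition \eqref{cand} reads
\[
\gamma\le x/\sigma\le\gamma+\eta,
\]
where $\eta=(1+o(1))d^2/p$ does not depend on $\sigma$. Let $\|\cdot\|$ denote the distance to the nearest integer. There are two cases.

\subsection{Case 1. $p\|D\gamma\|\to\infty$ for every fixed $D\ge1$}\

Let $H=\lfloor p/(4d^2)\rfloor$. For $\sigma\le H$ there is at most one candidate, so by Lemma~\ref{L2}(a) every candidate is blocked. Let $x_1/\sigma_1<\dots<x_J/\sigma_J$ be the Farey fractions of order $H$ in $[\gamma,\gamma+\eta]$.

Consider two consecutive Farey fractions of order $H$ that enclose $\gamma$ or $\gamma+\eta$, and let $D$ be the smaller of their denominators. Their distance is at most $2/(DH)$. If $D$ were bounded, we would have $\|D\gamma\|=O(1/p)$. Hence the distance is $o(1/p)$, and
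\begin{equation}\label{span}
x_J/\sigma_J-x_1/\sigma_1=(1+o(1))d^2/p.
\end{equation}

By \eqref{block}, there are real numbers $\psi_j$ with
\[
0<\psi_j<\frac{d\sigma_j}p,\qquad\psi_j\equiv\frac{\rho d}p\,\sigma_j-\frac{\Lambda'}p\,x_j\pmod1.
\]
The vectors $V_j=(\sigma_j,x_j)$ satisfy $V_{j-1}+V_{j+1}=c_jV_j$ with $c_j\in\Z$. The numbers $\psi_{j-1}+\psi_{j+1}$ and $c_j\psi_j$ are congruent modulo $1$, and both lie in $(0,2dH/p)\subset(0,1)$. So they are equal. Since $V_1,V_2$ is a basis of $\Z^2$, there are real numbers $\mu$ and $\nu$ with $\nu\equiv\Lambda'/p\pmod1$ such that $\psi_j=\mu\sigma_j-\nu x_j$ for all $j$. Thus
\[
0<\mu-\nu x_j/\sigma_j<d/p\qquad(1\le j\le J).
\]
By \eqref{span}, $|\nu|\le(1+o(1))/d$. But $\nu\equiv\omega/d+o(1)\pmod1$, so $|\omega|\le1$, contrary to \eqref{omega}.

\subsection{Case 2. $\|D\gamma\|=O(1/p)$ for some fixed $D\ge1$}\

Replace $\Delta$ by $2Dd$; in particular, $s$ is now always even. We can then choose $M$ so that $\alpha$ is bounded. Let $\alpha_0=\lim\alpha$. When $\rho$ is bounded, let $\rho_0=\lim\rho$. Put $\tau=ds/p$. In the limit, \eqref{cand} and \eqref{block} become
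\begin{equation}\label{limit}
\alpha_0\tau<x<(\alpha_0+1)\tau\qquad\text{and}\qquad\rho_0\tau-\omega x\in(0,\tau)\pmod d.
\end{equation}
Away from the boundary values, these conditions decide whether $x$ is a candidate and whether it is blocked. Only boundedly many $x$ are involved. By Lemma~\ref{L2}(b), we may therefore discard the $O(1)$ values of $s$ with a nonzero deep candidate. For the other $s$, there is never exactly one free candidate.

The conditions \eqref{limit} are invariant under $(x,\alpha_0,\rho_0)\mapsto(-x,-1-\alpha_0,1-\rho_0)$. The case $\alpha_0<-1/2$ is thus symmetric to the case $\alpha_0>-1/2$, and we assume $\alpha_0\ge-1/2$. Put $\tau_1=1/(\alpha_0+1)$.

\subsubsection{The range $\alpha_0\ge0$}\

For $\tau$ in a small interval to the right of $\tau_1\le1$, the only nonzero candidate is $1$, so it is blocked. Hence, for $\gg p$ consecutive multiples $s$ of $\Delta$, the residue of $\rho s$ modulo $p$ stays in an arc of length less than $p/2$. It follows that $\rho\Delta\equiv O(1)\pmod p$, and we may take $\rho$ bounded.

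There is then an integer $\omega'\equiv\omega\pmod d$ such that
\[
0\le\rho_0-\omega'/\tau\le1
\]
for $\tau$ slightly larger than $\tau_1$. Since $|\omega'|\ge2$, these inequalities hold up to some $\tau_2>\tau_1$ and fail beyond it, where
\[
1/\tau_2\ge1/\tau_1-1/2=\alpha_0+1/2.
\]
In particular, $\tau_2\le2<d$ and $\alpha_0\tau_2<1$. Take $\tau$ slightly larger than $\tau_2$, with $\tau/\tau_1\notin\Z$. Then $1$ is a free candidate. Every other nonzero candidate has $x\ge2$ and $\tau_1<\tau/x<\tau_2$. For such an $x$ we have $0<\rho_0\tau-\omega'x<\tau$, so it is blocked. This leaves exactly one free candidate, a contradiction.

\subsubsection{The range $-1/2\le\alpha_0<0$}\

Now $0$ is a candidate, and it is blocked by Lemma~\ref{L2}(b). Taking $s=\Delta$, we see that we may choose $0<\rho<1$. An integer $x$ can be blocked only if $\omega x$ is congruent modulo $d$ to a point of $[\rho_0\tau-\tau,\rho_0\tau]$. This interval has length $\tau$ and contains $0$.

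If $\alpha_0>-1/2$, take $\tau<2$ slightly larger than $\tau_1$. The only nonzero candidate is $1$, and it is free since $|\omega|\ge2$. This is a contradiction.

Hence $\alpha_0=-1/2$. For $2<\tau<3$ the nonzero candidates are $\pm1$. The above interval contains at most one integer of absolute value at least $2$, and $\omega\not\equiv-\omega\pmod d$. So at least one of $\pm1$ is free, and therefore both are. This rules out the possibility that $|\omega|=2$ and $\rho_0\in\{0,1\}$. Consequently, $1$ and $-1$ are both free for all $\tau$ in a neighborhood of $2$.

By \eqref{cand}, $1$ becomes a candidate at $s=\Lambda/(\alpha+s'/s)$, and $-1$ becomes one at $s=\Lambda/|\alpha|$. Between these thresholds there would be exactly one free candidate. So they differ by $O(1)$, that is,
\begin{equation}\label{alpha}
\alpha=-\tfrac12+O(1/p).
\end{equation}

\subsection{The symmetric position}\label{s-sym}\

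It remains to deal with the situation just reached. By Lemma~\ref{L2}(c),
\begin{equation}\label{tie}
T_1+T_{-1}=0
\end{equation}
for all undiscarded $s$ with $\tau$ in a small closed interval to the right of $2$. In this range $u_x,v_x,A_x,A'_x$ lie between $\varepsilon p$ and $(1-\varepsilon)p$ for some fixed $\varepsilon>0$, so as complex numbers they are not integers. Moreover, $u_{-1}-v_1=O(1)$ by \eqref{alpha}. Also $A_1-A_{-1}\equiv2\omega p/d+O(1)\pmod p$, so by \eqref{omega},
\begin{equation}\label{nonint}
A_1-A_{-1}\notin\Z\quad\text{in }\C.
\end{equation}

Write $(c)_h=c(c+1)\cdots(c+h-1)$. We need the following fact.

\begin{lem}\label{L3}
Let $h_\nu$ be positive integers, $c_\nu\in\C\setminus\Z$ and $\delta_\nu=\pm1$. Suppose that $\prod_\nu(c_\nu)_{h_\nu z}^{\delta_\nu}$ agrees with a rational function of $z$ at all large integers $z$. Then for each $z\in\C$, the sum of the $\delta_\nu$ with $h_\nu z+c_\nu\in\Z$ is zero.
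\end{lem}

\begin{proof}
Let $\Phi(z)$ be the quotient of $\prod_\nu\Gamma(h_\nu z+c_\nu)^{\delta_\nu}$ by the rational function. Then $\Phi(z+1)/\Phi(z)$ is rational and equals $1$ at all large integers, so $\Phi$ has period $1$. It has no zeros or poles in a right half-plane, hence none at all. In a left half-plane, its order at $z$ is minus the sum in question.
\end{proof}

Fix a value $s_0$ of $s$ in our range. Let $j,l$ be fixed integers with $\Delta\mid j$ and $0\le l\le j$. Call $(j,l)$ {\em admissible} if $s_0+j$ is not discarded and, on passing from $s_0$ to $s_0+j$, each $u_x$ increases by $j/2$ and each $A_x$ decreases by $l$. In that case, up to a sign independent of $x$, the term $T_x$ is multiplied by
\begin{equation}\label{shift}
\frac{(-A_x)_l\,(-A'_x)_{j-l}}{(u_x+1)_{j/2}\,(v_x+1)_{j/2}}\cdot\frac{\beta s_0+x/d}{\beta(s_0+j)+x/d},
\end{equation}
where $u_x,v_x,A_x,A'_x$ denote the values at $s_0$. Since $u_{-1}-v_1$ and $v_{-1}-u_1$ are integers in $\C$, \eqref{tie} shows that there is a nonzero $F\in\C(j)$ such that
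\begin{equation}\label{ratio}
\frac{(-A_1)_l\,(-A'_1)_{j-l}}{(-A_{-1})_l\,(-A'_{-1})_{j-l}}=F(j)\qquad\text{for all admissible }(j,l).
\end{equation}

By \eqref{alpha}, $u_x-s/2$ changes only $O(1)$ times as $s$ varies. We always choose $s_0$ at an unbounded distance from these changes and from the discarded values.

\subsubsection{Proof that $\rho=1/2+O(1/p)$}\

Suppose first that $\rho_0$ is irrational. After moving $s_0$ by a bounded amount, the fractional parts of $W$ at $x=\pm1$ have limits in $(0,1)$. So for some $\varepsilon'>0$, all $(j,l)$ with $\Delta\mid j$, $j\ge0$ and $|l-\rho_0j|<2\varepsilon'$ are admissible. Let $\mathcal S$ be the set of those with $|l-\rho_0j|<\varepsilon'$. This set contains arbitrarily large two-dimensional grids, so it is Zariski dense in $\C^2$. Fix $(j_1,l_1)\in\mathcal S$ with $l_1\ge1$. By \eqref{ratio},
\[
\frac{(l-A_1)_{l_1}\,(j-l-A'_1)_{j_1-l_1}}{(l-A_{-1})_{l_1}\,(j-l-A'_{-1})_{j_1-l_1}}=\frac{F(j+j_1)}{F(j)}
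\]
on $\mathcal S$, hence identically in $j$ and $l$. But by \eqref{nonint}, the factor $l-A_1$ does not cancel. So $\rho_0$ is rational.

Replace $\Delta$ by a multiple so that $h_1=\rho_0\Delta$ is an integer, and put $h_2=\Delta-h_1$. The quantities $A_x+\rho_0s$ change only $o(p)$ times in our range, so we may choose $s_0$ at an unbounded distance from these changes too. Then $(\Delta z,h_1z)$ is admissible for every integer $z\ge0$.

Apply Lemma~\ref{L3} to \eqref{ratio}. If $h_1>0$, then \eqref{nonint} shows that the cosets $(A_1+\Z)/h_1$ and $(A_{-1}+\Z)/h_1$ are disjoint. So $h_2>0$, and the first coset is contained in $(A'_{-1}+\Z)/h_2$. In the same way, $h_2>0$ implies $h_1>0$ and the reverse inclusion. Therefore $h_1=h_2$ and $A_1-A'_{-1}\in\Z$. The first statement says that $\rho_0=1/2$. Since $A_1-A'_{-1}\equiv(1-2\rho)s_0+O(1)\pmod p$, the second gives
\begin{equation}\label{rho}
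\rho=\tfrac12+O(1/p).
\end{equation}

\subsubsection{Proof that $b^2=-1$}\

Let $x\in\{1,2\}$, and consider any closed range of $\tau$ in which $\pm x$ are free candidates, away from the boundary values in \eqref{limit}. By \eqref{alpha} and \eqref{rho}, we may choose $s_0$ in this range so that $(j,j/2)$ is admissible for all $j\ge0$ divisible by $\Delta$. The integers
\[
\delta=u_{-x}-v_x,\qquad\delta'=A_{-x}-A'_x
\]
are bounded and do not change with $j$. We have $v_{-x}=u_x-\delta$ and $A'_{-x}=A_x-\delta'$. Since $s$ is even and $p$ is odd,
\[
(-1)^{u_x+u_{-x}+A_x+A_{-x}}=(-1)^{1+\delta+\delta'}.
\]
If $\delta\ge0$, then
\[
\frac{u_{-x}!\,v_{-x}!}{u_x!\,v_x!}=\prod_{h=1}^{\delta}\frac{v_x+h}{u_x+1-h}.
\]
In each factor the numerator and the denominator add up to $s$, so the factor has the form $(s/2-y)/(s/2+y)$ with $y$ independent of $j$. The case $\delta<0$ and the factorials of $A_{\pm x}$, $A'_{\pm x}$ are treated in the same way. Thus, for $s=s_0+j$,
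\[
\frac{T_x}{T_{-x}}=b^{2x}R_x(s),\qquad R_x(S)=(-1)^{1+\delta+\delta'}\,\frac{\beta S-x/d}{\beta S+x/d}\prod_{\nu=1}^{|\delta|+|\delta'|}\frac{S/2-y_\nu}{S/2+y_\nu}.
\]
Each $y_\nu$ is congruent modulo $p$ to $\pm xp/d+O(1)$ or to $\pm\omega xp/d+O(1)$. By \eqref{omega}, it is nonzero in $\C$. Consequently
\begin{equation}\label{R0}
R_x(0)=1.
\end{equation}
By \eqref{tie}, the rational function $b^2R_1$ takes the value $-1$ infinitely often, so it is constant. Now \eqref{R0} gives
\begin{equation}\label{b2}
b^2=-1.
\end{equation}

\subsection{End of the proof for even $d$}\

Take $\tau$ slightly larger than $4$. The nonzero candidates are $\pm1$ and $\pm2$. Since $\rho_0=1/2$, a candidate $x$ is blocked exactly when $\omega x\equiv0,\pm1,\pm2\pmod d$. As $d$ is even, \eqref{omega} shows that $\pm2$ are free. The candidates $\pm1$ are both free or both blocked. We have
\[
T_2+T_{-2}=T_2\bigl(1+b^{-4}R_2(s)^{-1}\bigr).
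\]
By \eqref{R0} and \eqref{b2}, the rational function in parentheses has the value $2$ at $0$, so it is not identically zero.

Lemma~\ref{L2}(c) now implies that $\pm1$ are free and that $T_2/T_1$ agrees with a rational function of $j$ for all large multiples $j$ of $\Delta$. By \eqref{shift} and Lemma~\ref{L3}, $u_1$ differs in $\C$ by an integer from one of $u_2$, $v_2$, $-A_1$, $-A'_1$. Modulo $p$ and up to $O(1)$, these five numbers are $s_0/2+yp/d$ with $y=1,2,-2,-\omega,\omega$, respectively. So $1\equiv\pm2$ or $\pm\omega\pmod d$, contrary to \eqref{omega}.

\subsection{End of the proof for odd $d$}\label{s-odd}\

Here we use one more power sum. Put $b_0=(-a)^{-\ell}$. Since $b=b_0^{pq}$, \eqref{b2} gives $b_0^2=-1$. Let $\sigma$ be a fixed positive integer, to be chosen below, and put $s=d\sigma$ and $t=s(q^{e-1}-1)$. From $\sum_xf(x)^t=0$ we get
\[
\sum_{i\equiv-n\sigma L_{e-1}\ (\mathrm{mod}\ \ell)}\binom ti a^{-i}=0.
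\]
Write $t=(s-1)q^{e-1}+(q^{e-1}-s)$. By Lucas' theorem,
\[
\binom ti\equiv(-1)^{i+u}\binom{s-1}u\frac{(i+1)_{s-1}}{(s-1)!}\pmod p,\qquad u=\lfloor i/q^{e-1}\rfloor.
\]
Let $M'$ be the least nonnegative residue of $nL_{e-1}$ modulo $\ell$, and write $i=c\ell-\sigma M'$. Then $di\equiv c-sM'\pmod p$, and we obtain the following identity in $\C$:
\begin{equation}\label{E}
\sum_cb_0^c(-1)^{u(c)}\binom{s-1}{u(c)}\prod_{h=1}^{s-1}(c-sM'+dh)=0.
\end{equation}
Here $u(c)=\lfloor(c\ell-\sigma M')/q^{e-1}\rfloor$, and the binomial coefficient is $0$ unless $0\le u(c)<s$.

Let $\gamma'=\lim M'/\ell$ and $c_0=\lceil\sigma\gamma'\rceil$. Since $\ell/q^{e-1}\to1/d$, we have
\begin{equation}\label{uc}
u(c)=\lfloor(c-c_0)/d\rfloor,
\end{equation}
except possibly when $\sigma\gamma'=c_0$ and $c\equiv c_0\pmod d$.

Let $\pi$ be the least prime factor of $d$. For each prime of $\Z[b_0]=\Z[\sqrt{-1}]$ above $\pi$, extend the corresponding absolute value to $\C$. As $d$ is prime to $\pi-1$, we can choose $\sigma$ with $s\equiv2\pmod{\pi-1}$ and with $\sigma$ divisible by as high a power of $\pi$ as we wish. In this way we arrange that
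\begin{itemize}
\item $|sM'|<1$ for each of the chosen absolute values, and
\item $\pi\mid\sigma\gamma'$ if $\sigma\gamma'$ is an integer.
\end{itemize}
Reduce \eqref{E} modulo the maximal ideal of one of these absolute values. The product in \eqref{E} becomes $c^{s-1}\equiv c$. Every exceptional $c$ in \eqref{uc} is divisible by $\pi$ and contributes nothing. Writing $c=c_0+du+h$ with $0\le h<d$, we get
\[
0\equiv(1-b_0^d)^{s-1}\sum_{h=0}^{d-1}b_0^h(c_0+h)\equiv\frac{(1-b_0^d)^s}{(1-b_0)^2}\bigl(c_0+(1-c_0)b_0\bigr).
\]
Since $d$ is odd, $1-b_0$ and $1-b_0^d$ divide $2$. So $c_0+(1-c_0)b_0$ is divisible by every prime of $\Z[\sqrt{-1}]$ above $\pi$, hence by $\pi$. Then $\pi$ divides both $c_0$ and $1-c_0$, which is absurd.

This establishes \eqref{goal}, and with it Theorem~\ref{T1}.

\section{Proof of Theorem~\ref{T2}}

\noindent{\bf Theorem~\ref{T2}.} {\it Let $n\ne d$ be positive integers. If $q$ is sufficiently large relative to $n$ and $d$, then $f$ is not a PB of $\f_{q^e}$ for any $e\ge3$ and any $a\in\f_{q^e}^*$.}

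\medskip

Put $k=d(q-1)$ and suppose that $f$ is a PB. Then $\gcd(n,q-1)=1$, because $f(cx)=c^nf(x)$ for $c\in\f_q$.

If $e\ge5$ and $q$ is large, Result~\ref{R-T} gives $n(p^h-1)=d(q-1)$ for some $h$. Then $n-d$ is divisible by $\min\{p^h,q\}$, which tends to infinity with $q$. This is impossible. So we assume $e\in\{3,4\}$.

Let $u_h$ $(h\in\Z/e\Z)$ be indeterminates and $K=\overline\f_q(u_0,\dots,u_{e-1})$. Let $\theta$ be the $\overline\f_q$-automorphism of $K$ with $\theta(u_h)=u_{h+1}$. Put
\[
\alpha_h=u_h^{n-d}u_{h+1}^d,\qquad\beta_h=u_h^n,\qquad\lambda=(-a)^L\in\f_q^*.
\]
The $2e$ monomials $\alpha_h,\beta_h$ are distinct, and $\prod\alpha_h=\prod\beta_h$. Define
\[
\Pi(X)=\prod_h(X-\alpha_h)-\lambda\prod_h(X-\beta_h).
\]
Let $\Pi_0=\Pi$ if $\lambda\ne1$, and $\Pi_0=\Pi/X$ if $\lambda=1$. Then $\Pi_0$ has degree $e$ or $e-2$, respectively. It is fixed by $\theta$, and its constant term is nonzero.

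\subsection{Proof that $\Pi_0$ is irreducible over $K$}\

{\em First let $\lambda\ne1$.} The polynomial $\Pi/(1-\lambda)$ is monic over the ring of Laurent polynomials in the $u_h$, and its constant term is a unit. Hence any root in $K$ is a constant times a monomial.

Let $e=3$. The sum of the roots is $(\sum\alpha_h-\lambda\sum\beta_h)/(1-\lambda)$, which has six terms, so the three roots cannot all lie in $K$. If exactly one root $\xi$ lies in $K$, it is fixed by $\theta$, so it is a constant times a power of $u_0u_1u_2$. But none of $\beta_0$, $\beta_0\alpha_h$, $\beta_0\beta_h$ is a power of $u_0u_1u_2$. Therefore the term $\lambda\xi^2\beta_0$ in the expansion of $\Pi(\xi)$ cannot cancel, a contradiction.

Let $e=4$. Setting $u_3=u_0$ turns $\Pi$ into $X-\beta_0$ times the irreducible cubic just considered. So if $\Pi$ is reducible, it has exactly one root in $K$, and this root specializes to $u_0^n$. Being fixed by $\theta$, the root is a constant times a power of $u_0u_1u_2u_3$. This is again a contradiction.

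{\em Now let $\lambda=1$.} For $e=3$, $\Pi_0$ is linear. Let $e=4$, and suppose that the quadratic $\Pi_0$ has its roots $\xi,\xi'$ in $K$. Consider the prime ideal $\mathfrak p=(u_0-u_1,u_2-u_3)$. The leading coefficient of $\Pi_0$ is $\sum\beta_h-\sum\alpha_h$. Modulo $\mathfrak p$ it equals $\beta_0+\beta_2-\alpha_1-\alpha_3\ne0$. So $\xi$ and $\xi'$ lie in the local ring at $\mathfrak p$, and they reduce to the distinct elements $\beta_0$ and $\beta_2$ in some order. The automorphism $\theta^2$ preserves $\mathfrak p$ and interchanges $\beta_0$ and $\beta_2$, so it interchanges $\xi$ and $\xi'$. On the other hand, $\theta$ permutes $\{\xi,\xi'\}$, so $\theta^2$ fixes both. This contradiction proves the claim.

\subsection{Construction of a collision}\

Let $E=K(\xi)$, where $\xi$ is a root of $\Pi_0$, and put $\phi_h=(\xi-\alpha_h)/(\xi-\beta_h)$. Then $\prod_h\phi_h=\lambda$. The norm of $\phi_h$ from $E$ to $K$ is $\Pi_0(\alpha_h)/\Pi_0(\beta_h)$. Hence, for integers $w_h$, the norm of $\prod_h\phi_h^{w_h}$ is a constant times a monomial times
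\[
\prod_{h,h'}(\alpha_h-\beta_{h'})^{w_h-w_{h'}}.
\]
The only differences here that vanish on $u_h=u_{h+1}$ are $\alpha_h-\beta_h$ and $\alpha_h-\beta_{h+1}$. The first has exponent $0$, and the second vanishes to an order that is a power of $p$. So if $\prod_h\phi_h^{w_h}$ is a $\pi$th power in $E$ for a prime $\pi\ne p$, then all the $w_h$ are congruent modulo $\pi$. Let $d'$ be the part of $d$ prime to $p$. By Kummer theory, adjoining $d'$th roots of $\phi_1,\dots,\phi_{e-1}$ to $E$ gives an extension of degree $d'^{\,e-1}$.

Consider the variety with coordinates $(u_h,y_h,X)$ defined by
\[
X-\alpha_h=-a^{q^h}y_h^{d'}(X-\beta_h)\quad(h\in\Z/e\Z),\qquad\prod_hy_h=1,
\]
and by the conditions $u_h\ne0$, $X\ne0$, $X\ne\beta_h$. These equations imply $\Pi_0(X)=0$. By what we have shown, exactly one geometric component $V$ of this variety dominates the space of the $u_h$. Hence $V$ is stable under
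\[
(u_h,y_h,X)\mapsto(u_{h-1}^q,\,y_{h-1}^q,\,X^q).
\]
After a linear change of coordinates, given by a basis of $\f_{q^e}$ over $\f_q$, this map is the usual Frobenius map. The degrees of $V$ and of the excluded hypersurfaces are bounded in terms of $n$ and $d$. By the Lang--Weil estimate \cite{LW}, the map has a fixed point on $V$ when $q$ is large.

We thus obtain $u,y\in\f_{q^e}^*$ and $X\in\f_q^*$ such that
\[
y^L=1,\qquad X\ne u^n,\qquad X-u^{n+k}=-ay^{d'}(X-u^n).
\]
Since $y^L=1$ and $p\nmid L$, we can write $y^{d'}=x^{-k}$ with $x\in\f_{q^e}^*$. Choose $c\in\f_q^*$ with $c^n=X^{-1}$, and put $w=cu$. Then $w^n\ne1$ and
\[
x^k(w^{n+k}-1)+a(w^n-1)=0.
\]
That is, $f(wx)=f(x)$ with $w\ne1$. This contradiction proves Theorem~\ref{T2}.

\subsection{Final Remarks}\

Theorem~\ref{T1} does not answer Question~\ref{Q1} completely. For unrestricted $n$, it leaves undecided the case where $e\ge4$ is even and $3\le d\mid2(q+1)$, and the case where $d\in\{3,6\}$ and $e>3$ is divisible by $3$. For $e=d=3$ we have not determined all the exponents $n$. In these cases \eqref{goal} holds for all $h$, so a different family of exponents $t$ seems to be needed. Our proof also gives no explicit value for $p_0(d)$; Example~\ref{cubic} shows that it must exceed $p$ when $d=p^2+p+1$.

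The results above suggest one more question. Fix $d>1$, and let $e\ge3$, $d\mid L$ and $q^e$ be large. Is every PB of the form \eqref{f} equivalent to one of the binomials in Example~\ref{cubic}?

\end{document}
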